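\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of polynomial decay for unbounded semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deng, Rozendaal and Veraar on the decay of $C_{0}$-semigroups whose resolvent grows polynomially in the right half-plane, including all its endpoint statements. After a smooth truncation in time, the resolvent enters only through its operator norm. As a result, no Besov spaces or Fourier multiplier theorems are needed.
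\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Setting}

Let $A$ generate a $C_{0}$-semigroup $(T(t))_{t\geq0}$ on a complex Banach space $X$, so that $t\mapsto T(t)x$ solves the Cauchy problem $\dot{u}=Au$, $u(0)=x$. We are interested in how fast this solution decays when $x$ is sufficiently regular. Our standing assumption is that, for some $\beta>0$ and $C\geq0$,
\begin{equation}\label{eq:res}
\C_{+}\subseteq\rho(A)\quad\text{and}\quad\|R(\lambda,A)\|_{\La(X)}\leq C(1+|\lambda|)^{\beta}\quad(\lambda\in\C_{+}).
\end{equation}
Here $\C_{+}$ is the open right half-plane and $R(\lambda,A)=(\lambda-A)^{-1}$. The semigroup is not assumed to be bounded, and $\|T(t)\|_{\La(X)}$ may grow exponentially.

\subsection{Previous work}

For bounded semigroups, the decay rates implied by \eqref{eq:res} were determined in \cite{BD08,BT10}. Without boundedness, B\'atkai, Engel, Pr\"uss and Schnaubelt \cite{BEPS06} proved that
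\begin{equation}\label{eq:previous}
\|T(t)x\|_{X}\lesssim t^{-\rho}\|x\|_{D((-A)^{\tau})}\quad(t\geq1)
\end{equation}
if $\rho\geq0$ and $\tau>(\rho+1)\beta+1$. On spaces of Fourier type $p$, Rozendaal and Veraar \cite{RV18} relaxed this condition to $\tau>(\rho+1)\beta+\frac{1}{p}-\frac{1}{p'}$, with equality allowed for $p=2$. The same loss $\frac{1}{p}-\frac{1}{p'}$ occurs in the work of Weis and Wrobel \cite{WW96} on exponential stability.

For $\rho>0$, Santana and Carvalho \cite{SC24} reached the critical value of $\tau$ at the cost of a logarithmic factor in \eqref{eq:previous}. Deng, Rozendaal and Veraar \cite{DRV24} removed this factor and also treated $\rho=0$. Their method was carried over to regularly varying resolvent bounds in \cite{SC25}. The papers \cite{RV18,SC24,DRV24,SC25} all rest on operator-valued Fourier multipliers, and the last two work in vector-valued Besov spaces.

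\subsection{Main result}

We give a new proof of \cite[Theorem 1.1]{DRV24}, which we now state. The geometric notions and the real interpolation spaces $D_{A}(\tau,q)$ are recalled in Section \ref{sec:prelim}.

\begin{theorem}[Deng--Rozendaal--Veraar]\label{thm:main}
Assume that $X$ has Fourier type $p\in[1,2]$ and that the generator $A$ of $(T(t))_{t\geq0}$ satisfies \eqref{eq:res}. Given $\rho\geq0$, put $\tau:=(\rho+1)\beta+\frac{1}{p}-\frac{1}{p'}$. In each of the following cases there is a $C_{\rho}\geq0$ with
\begin{equation}\label{eq:main}
\|T(t)x\|_{X}\leq C_{\rho}t^{-\rho}\|x\|_{Y}\quad(t\geq1,\ x\in Y).
\end{equation}
\begin{enumerate}[\upshape(i)]
\item $Y=D_{A}(\tau,p)$.
\item $\rho>0$, and $Y=D_{A}(\tau,q)$ with $q\in[1,\infty]$ arbitrary, or $Y=D((-A)^{\tau})$.
\item $\rho=0$, $p>1$, $X$ has Hardy--Littlewood type $p$ or Hardy--Littlewood cotype $p'$, and $Y=D((-A)^{\tau})$.
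\end{enumerate}
\end{theorem}

\subsection{The strategy of the proof}

In \cite{DRV24} the orbit is recovered by applying a Fourier multiplier to $\mathbf{1}_{(0,\infty)}(t)e^{-\omega t}T(t)x$. This function jumps at $t=0$, so its Fourier transform decays only like $|\xi|^{-1}$, however regular $x$ is. The growth of the resolvent must then be absorbed by restricting it to a smaller space than $X$, and the jump must be controlled in a Besov norm.

We start instead from $f(t)=\psi(t)T(t)x$, with $\psi$ a smooth bump function. Now all the regularity of $x$ turns into decay of $\wh{f}$. Moreover, $R(i\xi,A)^{n+1}\wh{f}(\xi)$ is the Fourier transform of $\chi(t)T(t)x$, for a scalar function $\chi$ that grows like $t^{n}$. For $\rho=n\in\N_{0}$, the proof of (i) is the chain
\[
t^{n}\|T(t)x\|_{X}\lesssim\|\chi T(\cdot)x\|_{L^{p'}}\lesssim\|(1+|\cdot|)^{(n+1)\beta}\wh{f}\,\|_{L^{p}}\lesssim\|x\|_{D_{A}(\tau,p)}.
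\]
The first step is an average over an interval. The second is Fourier type combined with \eqref{eq:res}. The third follows from Fourier type, H\"older's inequality and the definition of $D_{A}(\tau,p)$. For (iii), the moment inequality takes over the role of that definition.

Beyond basic semigroup theory, we quote only the textbook facts in Section \ref{subsec:inter}. In particular, we do without the Besov multiplier theorem, the boundedness of $\mathbf{1}_{(0,\infty)}$ as a pointwise multiplier, the resolvent estimates on fractional domains and interpolation spaces, and the abstract stability criteria of \cite{RV18,DRV24}. The values $p=1$ and $p=2$ require no special care. (In the arXiv version of \cite{DRV24}, the criterion in Theorem 3.2 is stated for $0<s<1/p$ and applied with $s=\frac{1}{p}-\frac{1}{p'}$, which corresponds to $1<p<2$.)

The individual devices are known. Cutting off an orbit in time and applying Plancherel's theorem to the resulting inhomogeneous equation is a standard technique on Hilbert spaces; see Burq \cite{Burq98}, Christianson \cite[Section 3]{Chr09}, and Helffer and Sj\"ostrand \cite[Section 4.1]{HS10}. The last of these is the closest model for Proposition \ref{prop:key}. The averaging step goes back to Datko \cite{Datko70}. H\"older's inequality on dyadic intervals is the classical argument of Bernstein and Sz\'asz (see Peetre \cite{Peetre69} for the vector-valued setting), and it also lies behind the multiplier theorem used in \cite{DRV24}. From \cite{RV18,DRV24} we keep the use of resolvent powers, the interpolation in $\rho$, and the way in which the Hardy--Littlewood inequalities are paired with Fourier type. Our contribution is the observation that a smooth truncation, together with Lemmas \ref{lem:inter} and \ref{lem:frac}, gives the endpoint estimates directly.

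\subsection{Organization}

Section \ref{sec:prelim} contains background and the estimate on which all cases rest. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:inter}, and part (iii) in Section \ref{sec:frac}.

\subsection{Notation and terminology}

We write $\N_{0}=\N\cup\{0\}$ and $\jb{\xi}:=|1+i\xi|$ for $\xi\in\R$. The norm of $X$ is $\|\cdot\|$, and $\|\cdot\|_{q}$ is the $L^{q}$ norm over $\R$ of a scalar or $X$-valued function. Domains of operators carry the graph norm. For $p\in[1,2]$ with conjugate exponent $p'$ we abbreviate
\[
s:=\tfrac{1}{p}-\tfrac{1}{p'}\in[0,1].
\]
Constants implied by $\lesssim$ and $\eqsim$ may depend on $X$, on $A$, on the function $\psi$ fixed below and on the various exponents. They never depend on vectors, on $t$, $\xi$ or $\lambda$, or on the dyadic index $k$.

\section{Preliminaries}\label{sec:prelim}

From now on $A$ is a generator satisfying \eqref{eq:res}. Since $\|R(\lambda,A)\|_{\La(X)}\geq1/\dist(\lambda,\sigma(A))$, the imaginary axis lies in $\rho(A)$, and the bound in \eqref{eq:res} persists on $\overline{\C_{+}}$.

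\subsection{The Fourier transform}

For $f\in L^{1}(\R;X)$ let $\wh{f}(\xi):=\int_{\R}e^{-i\xi t}f(t)\,\ud t$. The space $X$ has \emph{Fourier type} $p\in[1,2]$ if
\begin{equation}\label{eq:FT}
\|\wh{f}\,\|_{p'}\lesssim\|f\|_{p}.
\end{equation}
For $p\in(1,2]$, it has \emph{Hardy--Littlewood type} $p$ if
\begin{equation}\label{eq:HLtype}
\big\||\cdot|^{-s}\wh{f}\,\big\|_{p}\lesssim\|f\|_{p},
\end{equation}
and \emph{Hardy--Littlewood cotype} $p'$ if
\begin{equation}\label{eq:HLcotype}
\|\wh{f}\,\|_{p'}\lesssim\big\||\cdot|^{s}f\big\|_{p'}.
\end{equation}
In each case the inequality is required for all $f$ for which the right-hand side is finite; we will only use integrable $f$. As $-sp=p-2$ and $sp'=p'-2$, these are the definitions in \cite[Section 2.1]{DRV24}.

\subsection{Interpolation spaces}\label{subsec:inter}

Let $m\in\N$, $0<\tau<m$ and $q\in[1,\infty]$. The space $D_{A}(\tau,q):=(X,D(A^{m}))_{\tau/m,q}$ does not depend on $m$, up to equivalence of norms. In terms of
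\[
K(r,x):=\inf\{\|x_{0}\|+r\|x_{1}\|_{D(A^{m})}\mid x=x_{0}+x_{1},\ x_{0}\in X,\ x_{1}\in D(A^{m})\},
\]
its norm for $q<\infty$ is given by
\begin{equation}\label{eq:Knorm}
\|x\|_{D_{A}(\tau,q)}^{q}\eqsim\sum_{j\in\Z}\big(2^{j\tau/m}K(2^{-j},x)\big)^{q},
\end{equation}
and for such $q$ the subspace $D(A^{m})$ is dense \cite[Lemma 3.1.3 and Theorem 3.4.2]{BL76}. Suppose that $0<\tau_{0}<\tau_{1}$, $\theta\in(0,1)$ and $\tau=(1-\theta)\tau_{0}+\theta\tau_{1}$. By the reiteration theorem and the interpolation property \cite[Theorems 3.5.3 and 3.1.2]{BL76}, for $p,q\in[1,\infty]$ and uniformly in $S\in\La(X)$,
\begin{equation}\label{eq:reiter}
\|S\|_{\La(D_{A}(\tau,q),X)}\lesssim\|S\|_{\La(D_{A}(\tau_{0},p),X)}^{1-\theta}\|S\|_{\La(D_{A}(\tau_{1},p),X)}^{\theta}.
\end{equation}

Because $A$ is a generator and $[0,\infty)\subseteq\rho(A)$, we have $\|R(\lambda,A)\|_{\La(X)}\lesssim(1+\lambda)^{-1}$ for $\lambda\geq0$. Thus $-A$ is sectorial and invertible. The fractional power $(-A)^{-\tau}$ is an isomorphism from $X$ onto $D((-A)^{\tau})$ that commutes with the semigroup. It maps the dense subspace $D(A^{m})$ of $X$ into itself, so $D(A^{m})$ is dense in $D((-A)^{\tau})$. Finally, we need the continuous embedding
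\begin{equation}\label{eq:embed}
D((-A)^{\tau})\subseteq D_{A}(\tau,\infty)
\end{equation}
and the moment inequality
\begin{equation}\label{eq:moment}
\|(-A)^{-\tau}v\|\lesssim\|v\|^{1-\tau/m}\|A^{-m}v\|^{\tau/m}\quad(v\in X);
\end{equation}
see \cite[Corollary 6.6.3 and Proposition 6.6.4]{Haase06}.

\subsection{Truncated orbits}

Fix a non-negative $\psi\in C^{\infty}_{c}(0,\frac{1}{4})$ with integral $1$, and define an entire $\La(X)$-valued function by
\[
F(\lambda)x:=\int_{0}^{\infty}e^{-\lambda t}\psi(t)T(t)x\,\ud t\quad(\lambda\in\C,\ x\in X).
\]
For $m\in\N_{0}$ and $x\in D(A^{m})$ the orbit $T(\cdot)x$ is of class $C^{m}$, and we set
\[
J_{m}x:=(1+\partial_{t})^{m}\big(\psi T(\cdot)x\big),
\]
extended by zero to $\R$. This function is continuous and supported in $(0,\frac{1}{4})$, and by the Leibniz rule
\begin{equation}\label{eq:J}
\|J_{m}x\|_{q}\lesssim\|x\|_{D(A^{m})}\quad(1\leq q\leq\infty).
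\end{equation}
Integration by parts gives $(1+\lambda)^{m}F(\lambda)x=\int_{0}^{\infty}e^{-\lambda t}(J_{m}x)(t)\,\ud t$, with no boundary terms. In particular,
\begin{align}
\|F(\lambda)x\|&\lesssim(1+|\lambda|)^{-m}\|x\|_{D(A^{m})}&&(\lambda\in\overline{\C_{+}}),\label{eq:Fdecay}\\
\jb{\xi}^{m}\|F(i\xi)x\|&=\|\wh{J_{m}x}(\xi)\|&&(\xi\in\R).\label{eq:FJ}
\end{align}

The next proposition holds on every Banach space.

\begin{proposition}\label{prop:key}
Let $n\in\N_{0}$ and $m\in\N$ satisfy $m>(n+1)\beta+1$. For $x\in D(A^{m})$ set
\[
g(\xi):=R(i\xi,A)^{n+1}F(i\xi)x\quad(\xi\in\R).
\]
Then $g\in L^{1}(\R;X)$, and $t^{n}\|T(t)x\|\lesssim\|\wh{g}\|_{q}$ for all $t\geq1$ and $q\in[1,\infty]$.
\end{proposition}

\begin{proof}
For $t\geq0$ put $\chi(t):=\int_{0}^{t}\frac{(t-r)^{n}}{n!}\psi(r)\,\ud r$. By the semigroup law,
\[
u(t):=\chi(t)T(t)x=\int_{0}^{t}\frac{(t-r)^{n}}{n!}T(t-r)\,\psi(r)T(r)x\,\ud r.
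\]
So $u$ is the convolution of $t^{n}T(t)/n!$ with $\psi(t)T(t)x$. For $\Real\lambda$ large, its Laplace transform is therefore
\[
G(\lambda):=R(\lambda,A)^{n+1}F(\lambda)x.
\]
The function $G$ is holomorphic near $\overline{\C_{+}}$. By \eqref{eq:res} and \eqref{eq:Fdecay} it is $O((1+|\lambda|)^{(n+1)\beta-m})$ on $\overline{\C_{+}}$, and this exponent is less than $-1$. Hence $g\in L^{1}(\R;X)$. We may also invert the Laplace transform on a line $\Real\lambda=a$ with $a$ large, and move this line to the imaginary axis by Cauchy's theorem:
\[
u(t)=\frac{1}{2\pi i}\int_{a+i\R}e^{\lambda t}G(\lambda)\,\ud\lambda=\frac{1}{2\pi}\int_{\R}e^{i\xi t}g(\xi)\,\ud\xi=\frac{1}{2\pi}\wh{g}(-t)\quad(t>0).
\]

Now let $t\geq1$ and $r\in[t-\frac{1}{2},t]$. Then $\chi(r)\geq(r-\frac{1}{4})^{n}/n!\geq(t/4)^{n}/n!$. Since the semigroup is bounded on $[0,\frac{1}{2}]$,
\[
t^{n}\|T(t)x\|=t^{n}\|T(t-r)T(r)x\|\lesssim\|u(r)\|\leq\|\wh{g}(-r)\|.
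\]
Taking the $L^{q}$ norm over $r\in[t-\frac{1}{2},t]$ completes the proof.
\end{proof}

\section{Polynomial stability on real interpolation spaces}\label{sec:inter}

To apply Proposition \ref{prop:key}, we measure the decay of $F(i\xi)x$ for $x\in D_{A}(\tau,p)$.

\begin{lemma}\label{lem:inter}
If $X$ has Fourier type $p\in[1,2]$ and $\tau>0$, then
\[
\|\jb{\cdot}^{\tau-s}F(i\cdot)x\|_{p}\lesssim\|x\|_{D_{A}(\tau,p)}\quad(x\in D_{A}(\tau,p)).
\]
\end{lemma}

\begin{proof}
Fix an integer $m>\tau$. The sets $I_{k}:=\{\xi\in\R\mid2^{k}\leq\jb{\xi}<2^{k+1}\}$, $k\in\N_{0}$, partition $\R$, and $|I_{k}|\leq2^{k+2}$. If $x=x_{0}+x_{1}$ with $x_{1}\in D(A^{m})$, then \eqref{eq:FJ}, \eqref{eq:FT} and \eqref{eq:J} give
\[
\|F(i\cdot)x\|_{L^{p'}(I_{k};X)}\leq\|\wh{J_{0}x_{0}}\|_{p'}+2^{-km}\|\wh{J_{m}x_{1}}\|_{p'}\lesssim\|x_{0}\|+2^{-km}\|x_{1}\|_{D(A^{m})}.
\]
Take the infimum over all such decompositions. By H\"older's inequality,
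\[
\|F(i\cdot)x\|_{L^{p}(I_{k};X)}\leq|I_{k}|^{s}\|F(i\cdot)x\|_{L^{p'}(I_{k};X)}\lesssim2^{ks}K(2^{-km},x).
\]
Therefore
\[
\|\jb{\cdot}^{\tau-s}F(i\cdot)x\|_{p}^{p}\lesssim\sum_{k=0}^{\infty}\big(2^{k\tau}K(2^{-km},x)\big)^{p},
\]
and the right-hand side consists of the terms $j=km$ of the sum in \eqref{eq:Knorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
First let $\rho=n\in\N_{0}$, so that $\tau-s=(n+1)\beta$. Fix an integer $m>(n+1)\beta+1$; then $m>\tau$. By density it is enough to prove (i) for $x\in D(A^{m})$. For $t\geq1$, Proposition \ref{prop:key}, \eqref{eq:FT}, \eqref{eq:res} and Lemma \ref{lem:inter} yield, in this order,
\[
t^{n}\|T(t)x\|\lesssim\|\wh{g}\|_{p'}\lesssim\|g\|_{p}\lesssim\|\jb{\cdot}^{(n+1)\beta}F(i\cdot)x\|_{p}\lesssim\|x\|_{D_{A}(\tau,p)}.
\]
This is (i) for $\rho\in\N_{0}$.

Next let $\rho>0$ be arbitrary, and choose an integer $n>\rho$. Apply \eqref{eq:reiter} to $S=T(t)$, with $\tau_{0}=\beta+s$, $\tau_{1}=(n+1)\beta+s$ and $\theta=\rho/n$. By the integer case,
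\[
\|T(t)\|_{\La(D_{A}(\tau,q),X)}\lesssim(t^{-n})^{\theta}=t^{-\rho}\quad(t\geq1)
\]
for every $q\in[1,\infty]$. This gives the remaining cases of (i) and, in view of \eqref{eq:embed}, all of (ii).
\end{proof}

\section{Polynomial stability on fractional domains}\label{sec:frac}

On fractional domains, Lemma \ref{lem:inter} is replaced by a pointwise bound.

\begin{lemma}\label{lem:frac}
Let $\tau>0$ and $p\in[1,2]$. For each $x\in D((-A)^{\tau})$ there are $f_{0},f_{1}\in C_{c}(\R;X)$ such that $\|f_{0}\|_{p}+\|f_{1}\|_{p}\lesssim\|x\|_{D((-A)^{\tau})}$ and
\[
\jb{\xi}^{\tau}\|F(i\xi)x\|\lesssim\|\wh{f_{0}}(\xi)\|+\|\wh{f_{1}}(\xi)\|\quad(\xi\in\R).
\]
\end{lemma}

\begin{proof}
Fix an integer $m>\tau$, and set $y:=(-A)^{\tau}x$, $f_{0}:=J_{0}y$ and $f_{1}:=J_{m}A^{-m}y$. The norm bound follows from \eqref{eq:J}. The operator $F(i\xi)$ commutes with $(-A)^{-\tau}$ and $A^{-m}$. Hence \eqref{eq:moment} with $v=F(i\xi)y$, followed by \eqref{eq:FJ}, gives
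\begin{align*}
\jb{\xi}^{\tau}\|F(i\xi)x\|&\lesssim\|F(i\xi)y\|^{1-\tau/m}\big(\jb{\xi}^{m}\|F(i\xi)A^{-m}y\|\big)^{\tau/m}\\
&=\|\wh{f_{0}}(\xi)\|^{1-\tau/m}\|\wh{f_{1}}(\xi)\|^{\tau/m}\leq\|\wh{f_{0}}(\xi)\|+\|\wh{f_{1}}(\xi)\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (iii)]
Here $\tau=\beta+s$. Fix an integer $m>\beta+1$. By density we may assume that $x\in D(A^{m})$. Let $g$ be as in Proposition \ref{prop:key} with $n=0$, and let $f_{0},f_{1}$ be as in Lemma \ref{lem:frac}. By \eqref{eq:res},
\[
|\xi|^{s}\|g(\xi)\|\lesssim\jb{\xi}^{\tau}\|F(i\xi)x\|\lesssim\|\wh{f_{0}}(\xi)\|+\|\wh{f_{1}}(\xi)\|\quad(\xi\in\R).
\]
If $X$ has Hardy--Littlewood type $p$, we use \eqref{eq:FT} and then \eqref{eq:HLtype}:
\[
\|\wh{g}\|_{p'}\lesssim\|g\|_{p}\lesssim\big\||\cdot|^{-s}\wh{f_{0}}\big\|_{p}+\big\||\cdot|^{-s}\wh{f_{1}}\big\|_{p}\lesssim\|f_{0}\|_{p}+\|f_{1}\|_{p}.
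\]
If $X$ has Hardy--Littlewood cotype $p'$, we use \eqref{eq:HLcotype} and then \eqref{eq:FT}:
\[
\|\wh{g}\|_{p'}\lesssim\big\||\cdot|^{s}g\big\|_{p'}\lesssim\|\wh{f_{0}}\|_{p'}+\|\wh{f_{1}}\|_{p'}\lesssim\|f_{0}\|_{p}+\|f_{1}\|_{p}.
\]
In both cases, Proposition \ref{prop:key} gives $\|T(t)x\|\lesssim\|\wh{g}\|_{p'}\lesssim\|x\|_{D((-A)^{\tau})}$ for $t\geq1$.
\end{proof}

\begin{remark}
It is noted in \cite[Section 1.3]{DRV24} that the exponent $\beta$ is needed only on $i\R$, provided that \eqref{eq:res} holds with some exponent $\beta_{0}$. The proof above covers this as well. The bound on $\C_{+}$ served only to move the line of integration in Proposition \ref{prop:key}, so it suffices to take $m>(n+1)\max(\beta,\beta_{0})+1$ throughout.
\end{remark}

\end{document}
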